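\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Deciding linear ``big O'' equations\\ by eliminating hypotheses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Take an infinite set $S$ and an ordered ring $R$, and equip the
  functions from $S$ to $R$ with $0, +, -, \min, \max$, absolute
  value, and the relation $f = g + O(h)$. Avigad and Donnelly proved
  that all these structures validate the same quantifier-free
  formulas, and that these formulas form a decidable set. We give a
  short, self-contained proof. An entailment splits into two
  entailments with one hypothesis fewer, and an entailment without
  hypotheses is settled by Fourier--Motzkin elimination. When $R$ is a
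  subfield of the reals, elimination also handles scalars, the
  constant $1$, and fixed functions with increasing rates of growth.
\end{abstract}

%=========================================================================

\section{Introduction}
\label{introduction:section}

Fix a nonempty set $S$ and a linearly ordered ring $R$ with
$1 \neq 0$, and write $F$ for the set of all functions $S \to R$. The
ring need not be commutative or Archimedean. For $f$ and $g$ in $F$,
write $f = O(g)$ if some $C$ in $R$ satisfies
\[
|f(x)| \leq C |g(x)| \quad \mbox{for all $x$ in $S$,}
\]
and write $f = g + O(h)$ for $f - g = O(h)$. The language $L$ has this
ternary relation, and its terms are built from variables using
$0, +, -, \min, \max$, and absolute value, all interpreted pointwise.
We treat $f = g$ as short for $f - g = O(0)$, so every atomic formula
can be written $q = O(r)$. A quantifier-free formula is \emph{valid in
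$F$} if it is true whichever elements of $F$ are assigned to its
variables. For instance, the entailment
\[
\left.
\begin{aligned}
f & = g + O(h) \\
k & = O(h)
\end{aligned}
\right\} \Rightarrow \max(f,k) = \max(g,0) + O(h)
\]
is valid, whereas $f = g + O(h) \Rightarrow f = O(g + h)$ is refuted
by the constant functions $f = g = 1$ and $h = -1$.

Motivated by formal verification, Avigad and Donnelly
\cite{avigad:donnelly} showed that, for infinite $S$, validity is
decidable and independent of $S$ and $R$. Their proof, the only one we
know of, starts with sums of nonnegative functions. It puts equations
in a normal form and saturates a set of variables known to be $O(t)$.
Completeness of the saturation comes from the duality theorem of
linear programming, which yields a strictly positive solution of a
linear system, and this solution is then perturbed into a
counterexample. A further reduction, which partitions the domain
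according to signs, reaches the full language.

We prove the same theorem, Theorem~\ref{main:theorem} below, without
normal forms, saturation, the duality theorem, perturbation, or a
separate nonnegative case. The point is that $\min$ and $\max$ make
the problem easier. To derive $s = O(t)$ with the help of a hypothesis
$q = O(r)$, it is necessary and sufficient to derive both
\[
\min(|s|,|r|) = O(t) \qquad \mbox{and} \qquad s = O(\max(|t|,|q|))
\]
without that hypothesis. So the hypotheses can be removed one at a
time, until only single equations are left. Single equations are
treated in Section~\ref{lemma:section}, and the proof is completed in
Section~\ref{procedure:section}. Section~\ref{fixed:section} deals
with extensions of the language.

Several ingredients are old. Counterexamples consisting of a single
integer point, and the way they are glued together to handle
disjunctions, come from \cite[Section 4]{avigad:donnelly}. For
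$R = \R$, the bound in Lemma~\ref{elimination:lemma} is a standard fact
about free vector lattices, going back to Baker \cite{baker}. We prove
it by the method of Fourier and Motzkin (see
\cite[Section 12.2]{schrijver}). The step that removes a hypothesis is
modeled on Gentzen's left rule for implication \cite{gentzen}, and its
soundness amounts to the cut rule for distributive lattices
\cite{cederquist:coquand,lorenzen}. What we add is the observation
that this step reduces the whole problem to the case of one equation.
The proof assumes none of the results just cited.

%=========================================================================

\section{An elimination lemma}
\label{lemma:section}

A term $t$ in $n$ variables has a value $t(a)$ at each $a$ in $R^n$.
Every ordered ring contains $\Z$, and for $a$ in $\Z^n$ this value is
an integer that does not depend on $R$.

\begin{lemma}
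\label{elimination:lemma}
Given terms $s$ and $t$, one can decide whether some $a$ in $\Z^n$ has
$t(a) = 0$ and $s(a) \neq 0$. If none does, there is a natural number
$N$ such that $|s(a)| \leq N |t(a)|$ for every ordered ring $R$ and
every $a$ in $R^n$.
\end{lemma}

\begin{proof}
By a \emph{system} we mean a finite conjunction of weak inequalities
between homogeneous linear forms with integer coefficients; an
equation counts as two inequalities. Start with the condition
$y = |s| \land z = |t|$, where $y$ and $z$ are new variables. Write
each $|u|$ as $\max(u,-u)$, name each compound subterm by a new
variable, and expand the defining equations using
\[
w = \max(u,v) \iff (w = u \land v \leq u) \lor (w = v \land u \leq v)
\]
and its dual for $\min$. Passing to disjunctive normal form gives
finitely many systems. In any ordered ring, a pair $(y,z)$ extends to a
solution of one of them exactly when it has the form
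$(|s(a)|,|t(a)|)$.

From each system, eliminate in turn every variable $w$ other than $y$
and $z$, as follows. Keep the inequalities that do not involve $w$.
Write each of the others as $\ell \leq b w$ or as $b' w \leq \ell'$,
where $b, b'$ are positive integers and $w$ does not occur in
$\ell, \ell'$. Replace them by the inequalities $b' \ell \leq b \ell'$,
one for each pair of opposite kinds. In every ordered ring, the old
system implies the new one. Over $\Q$, every solution of the new
system extends to a solution of the old one, because no lower bound
$\ell/b$ for $w$ exceeds an upper bound $\ell'/b'$.

We end with systems $P_1, \ldots, P_m$, made up of inequalities
$b y \leq c z$ with $b$ and $c$ in $\Z$, such that:
\begin{enumerate}
\item[(i)] for every $R$ and every $a$ in $R^n$, the pair
  $(|s(a)|,|t(a)|)$ solves some $P_j$;
\item[(ii)] every rational solution of any $P_j$ is
  $(|s(a)|,|t(a)|)$ for some $a$ in $\Q^n$.
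\end{enumerate}
Now test whether $(y,z) = (1,0)$ solves some $P_j$. If it does, (ii)
gives a rational $a$ with $t(a) = 0$ and $s(a) \neq 0$. Terms commute
with multiplication by positive integers, so we can clear
denominators.

If it does not, every $P_j$ contains an inequality $b y \leq c z$ with
$b \geq 1$. Let $N$ be a natural number bounding all the coefficients
$c$. By (i), for each $a$ in $R^n$ one of these inequalities gives
\[
|s(a)| \leq b |s(a)| \leq c |t(a)| \leq N |t(a)|.
\]
In particular, no $a$ in $\Z^n$ has $t(a) = 0$ and $s(a) \neq 0$.
\end{proof}

%=========================================================================

\section{A recursive decision procedure}
\label{procedure:section}

A \emph{Horn clause} is a formula $\Gamma \to s = O(t)$, where $\Gamma$
is a possibly empty conjunction of atomic formulas, the
\emph{hypotheses}. A \emph{point counterexample} to this clause is a
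tuple $a$ of integers such that
\begin{itemize}
\item $t(a) = 0$ and $s(a) \neq 0$, and
\item for each hypothesis $q = O(r)$, either $r(a) \neq 0$ or
  $q(a) = 0$.
\end{itemize}
This notion mentions neither $S$ nor $R$.

\begin{theorem}
\label{horn:theorem}
For any nonempty $S$ and any ordered ring $R$, a Horn clause is valid
in $F$ if and only if it has no point counterexample. This condition
is decidable.
\end{theorem}

Before proving this, we deduce the main result.

\begin{theorem}[Avigad and Donnelly]
\label{main:theorem}
The same quantifier-free formulas of $L$ are valid in $F$ for all
infinite sets $S$ and all ordered rings $R$, and they form a decidable
set.
\end{theorem}

\begin{proof}
By passing to conjunctive normal form, we need only consider clauses
\begin{equation}
\label{clause:eq}
\Gamma \to s_1 = O(t_1) \lor \ldots \lor s_l = O(t_l),
\end{equation}
with $l \geq 0$. By Theorem~\ref{horn:theorem}, it suffices to show that
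(\ref{clause:eq}) is valid exactly when one of the Horn clauses
$\Gamma \to s_j = O(t_j)$ is. One direction is immediate. For the
other, suppose these Horn clauses have point counterexamples
$a_1, \ldots, a_l$, and let $a_0$ be the zero tuple, at which every
term vanishes. Partition $S$ into nonempty sets $S_0, \ldots, S_l$, and
give the variables the values $a_j$ on $S_j$. Each hypothesis
$q = O(r)$ holds with constant $\max_j |q(a_j)|$, since for every $j$
either $|r(a_j)| \geq 1$ or $q(a_j) = 0$. Each $s_j = O(t_j)$ fails,
since on $S_j$ the term $t_j$ vanishes and $s_j$ does not.
\end{proof}

Both theorems remain true when the variables range over nonnegative
functions: replace each variable $f$ by $|f|$.

\begin{proof}[Proof of Theorem~\ref{horn:theorem}]
A point counterexample $a$, viewed as a tuple of constant functions,
satisfies each hypothesis $q = O(r)$ with constant $|q(a)|$ and
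falsifies the conclusion. It remains to show that we can decide
whether a clause has a point counterexample, and that it is valid if
it has none. We use induction on the number of hypotheses. When there
are no hypotheses, this is Lemma~\ref{elimination:lemma}.

Otherwise, write the clause as
\[
H: \quad \Gamma \land q = O(r) \to s = O(t),
\]
and form two clauses with fewer hypotheses:
\begin{align*}
H_1: \quad & \Gamma \to \min(|s|,|r|) = O(t), \\
H_2: \quad & \Gamma \to s = O(\max(|t|,|q|)).
\end{align*}
The point counterexamples to $H_1$ are precisely the point
counterexamples $a$ to $H$ with $r(a) \neq 0$, and those to $H_2$ are
precisely the ones with $q(a) = 0$. Hence $H$ has a point
counterexample if and only if $H_1$ or $H_2$ has one, and by induction
we can decide this.

If there is none, then $H_1$ and $H_2$ are valid, again by induction.
Take any functions satisfying the hypotheses of $H$. Then there is a
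single $C \geq 1$ in $R$ such that, at every point of $S$,
\[
|q| \leq C |r|, \qquad \min(|s|,|r|) \leq C |t|, \qquad
|s| \leq C \max(|t|,|q|).
\]
At any given point, the middle inequality says that $|s| \leq C|t|$ or
$|r| \leq C|t|$. In the latter case the first inequality gives
$|q| \leq C^2 |t|$, and then the last gives $|s| \leq C^3 |t|$. So
$|s| \leq C^3 |t|$ throughout $S$, and $H$ is valid.
\end{proof}

This completes the proof of Theorem~\ref{main:theorem}.

Avigad and Donnelly also consider the ``eventually'' reading, in which
$S$ is linearly ordered without a greatest element and each bound is
required only on a final segment. It has the same valid formulas. A
valid Horn clause stays valid, since Theorem~\ref{horn:theorem} applies
to a final segment on which all its hypotheses hold. The counterexample
to (\ref{clause:eq}) stays a counterexample if every $S_j$ is cofinal.
To arrange that, take a well-ordered cofinal subset of $S$, and put its
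element of index $\lambda + i$, where $\lambda$ is zero or a limit and
$i$ is finite, into the $S_j$ with $j \equiv i \pmod{l+1}$. Put the
rest of $S$ into $S_0$.

%=========================================================================

\section{Handling scalars and fixed functions}
\label{fixed:section}

Now let $R$ be an ordered field, and let $K$ be a subfield whose
operations and order are computable. Extend $L$ by multiplication by
each element of $K$, and by symbols $g_0, \ldots, g_k$ for fixed
functions $G = (G_0, \ldots, G_k)$. We consider two situations,
corresponding to \cite[Sections 6 and 7]{avigad:donnelly}.
\begin{enumerate}
\item[(A)] The only fixed function is $G_0 = 1$, the set $S$ is
  infinite, and $R$ has a cofinal subset $D$ with $|D| \leq |S|$. For a
  subfield of $\R$, take $D = \N$.
\item[(B)] $R$ is a subfield of $\R$, and $S$ is linearly ordered with
  a cofinal sequence $x_0 < x_1 < \ldots$. Big O has the ``eventually''
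  reading, each $G_i$ is eventually positive, and each $G_{i+1}/G_i$
  tends to infinity.
\end{enumerate}
Point counterexamples no longer suffice, as $f = O(1)$ shows. Instead,
we use the familiar device of running the elimination with parameters
in the coefficients (cf.~\cite{weispfenning}).

\begin{theorem}
\label{fixed:theorem}
In both situations, validity of quantifier-free formulas in the
extended language is decidable, by an algorithm that depends only on
$K$.
\end{theorem}

\begin{proof}
Consider a clause (\ref{clause:eq}) with hypotheses $q_i = O(r_i)$. For
$c, d$ in $R$, a tuple $\gamma$ in $R^{k+1}$ of values for
$g_0, \ldots, g_k$, and $1 \leq j \leq l$, let $\theta_j(c,d,\gamma)$
say that some $a$ in $R^n$ satisfies
\[
\bigwedge_i |q_i(a,\gamma)| \leq c\, |r_i(a,\gamma)|
\quad \land \quad |s_j(a,\gamma)| > d\, |t_j(a,\gamma)|.
\]
Let $\theta_0$ be the same statement without the last conjunct. We use
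\emph{ultimately} to mean: for all large $c$, for all large $d$, for
all large $x$, where each threshold may depend on the preceding
choices. In (A), $G(x)$ does not depend on $x$, and ``all large $x$''
means all $x$.

A nonzero polynomial in $K[c,d]$ ultimately has a constant sign, found
by taking its leading coefficient in $d$, and then the leading
coefficient of that in $c$. Using these signs, carry out the expansion
and elimination of Section~\ref{lemma:section} with coefficients in
$K[c,d]$, keeping only the variables $\gamma$. A combined inequality is
now strict if either of its two sources is. Only finitely many signs
are consulted, and $R$ is a field. So $\theta_j(c,d,G(x))$ is
ultimately equivalent to a computable Boolean combination of
inequalities
\[
p_0(c,d)\, G_0(x) + \ldots + p_k(c,d)\, G_k(x) \geq 0,
\qquad p_0, \ldots, p_k \in K[c,d].
\]
Such a sum ultimately has the sign of the last nonzero $p_i$, and
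vanishes if there is none. Hence each $\theta_j(c,d,G(x))$ is either
ultimately true or ultimately false, and we can compute which. We
claim that the clause is invalid if and only if
$\theta_0, \ldots, \theta_l$ are all ultimately true.

Suppose $f : S \to R^n$ is a counterexample. For all large $c$, all
$d$, and each $j$, the tuple $f(x)$ witnesses $\theta_j(c,d,G(x))$ for
some $x$ in (A), and for arbitrarily large $x$ in (B). So no $\theta_j$
is ultimately false.

Conversely, suppose they are all ultimately true, and fix a large $c$.
Decreasing $d$ preserves $\theta_j$, so for every $d$ the statement
$\theta_j(c,d,G(x))$ holds for all large $x$. In (A), choose a witness
for each $(j,d)$ in $\{0,\ldots,l\} \times D$, and let $f$ map $S$ onto
the set of these witnesses. In (B), choose distinct points
$x_{j,d} \geq x_d$, for $1 \leq j \leq l$ and $d$ in $\N$, such that
$\theta_j(c,d,G(x_{j,d}))$ holds, and let $f(x_{j,d})$ be a witness. At
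every other point, let $f(x)$ be a witness to $\theta_0$ if there is
one, and zero otherwise. In both situations $f$ satisfies the
hypotheses with constant $c$, and no constant works for any
$s_j = O(t_j)$.
\end{proof}

The algorithm is uniform in $k$, and a formula mentions only finitely
many symbols. So (B) extends to families of fixed functions indexed by
a computable linear order.

Theorem~\ref{fixed:theorem} differs from the corresponding statements
in \cite{avigad:donnelly} in two ways. First, it does not treat $1$ as
an arbitrary nonzero function $g$. For the full language that test is
incomplete: $\min(|f|,|g|) = 0 \to f = 0$ is valid for $g = 1$, but not
for a $g$ that vanishes somewhere. Second, (B) is narrower than
\cite[Section 7]{avigad:donnelly}, which allows ordered rings and has
further variants for Horn clauses that we do not treat. Some
restriction on the ring is needed. For functions from $\N$ to $\Z$, let
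$G_0(x)$ be the product of the primes up to $x$ that lie in a given
set $A$. For a prime $p$, the clause $pf = g_0 \to g_0 = 0$ is then
valid on the ``eventually'' reading exactly when $p \notin A$, and $A$
may be undecidable.

%=========================================================================

\section{Questions}
\label{questions:section}

The longer argument in \cite{avigad:donnelly} has two by-products that
we have not reproved. For sums of nonnegative functions, it gives a
complete axiomatization, and a polynomial-time test for Horn clauses.
Our recursion turns a clause with $k$ hypotheses into $2^k$ equations.
In an implementation it would be more sensible to use only the
statement of Theorem~\ref{horn:theorem}: replace every $q = O(r)$ by
$r = 0 \to q = 0$, and pass the result to a solver for linear rational
arithmetic. We have not tested how this compares with saturation.

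Avigad and Donnelly ask about the constant $1$ for functions from $\N$
to $\Z$. The proof of Theorem~\ref{fixed:theorem} does not settle this,
because it divides in order to produce witnesses, and with $1$ in the
language denominators can no longer be cleared.

Finally, the inductive step of Theorem~\ref{horn:theorem} makes no use
of linearity. It applies to any class of terms closed under $\min$,
$\max$, and absolute value for which the analogue of
Lemma~\ref{elimination:lemma} holds. That analogue fails with
multiplication: $f = O(f^2)$ has no point counterexample, but is not
valid for functions from $\N$ to $\R$. It would be interesting to find
useful nonlinear classes for which it holds.

\end{document}
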